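# Optimal Reach of Entanglement Distribution with Co-existing Quantum and Two-way Classical Signals in a single fiber

Claude

*Autonomous unpublished manuscript*

Quantum network nodes must share a clock, and the timing signal tracks the quantum channel best when both use the same fiber. Raman noise from two-way time transfer has so far confined such links to about 100 km of standard fiber. The known limits on this distance, however, apply only to particular classical waveforms. Here, we determine the Raman-limited reach over all waveforms, for a given received classical power, update interval and quantum duty cycle. We prove an upper bound and construct a waveform that meets it to within 0.4 km of node separation for 1 ms updates. We also show that re-timing the classical signal along the fiber overcomes this bound. Using the published data of a 100 km White Rabbit experiment, and including Rayleigh scattering to all orders, we predict that the same source and detectors would retain their Bell violation and fidelity over 200 km. The results are analytical and have not been tested experimentally.

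## 1. INTRODUCTION

Distributed entanglement is the resource behind networked quantum computing, sensing and secure communication. Using it requires distant nodes to agree on photon arrival times, often to picoseconds, while the fiber delay drifts. Two-way methods such as the White Rabbit Precision Time Protocol (WR-PTP) [1] can measure this drift in the fiber that carries the photons. The price is spontaneous Raman scattering of the timing signal into the quantum channel.

Burenkov et al. characterized this noise and derived a link-length limit of about 100 km for commercial transceivers, which quantum receivers could extend [2]. Rahmouni et al. then distributed polarization entanglement alongside WR-PTP over two 50 km arms [3]. They obtained a Clauser-Horne-Shimony-Holt (CHSH) parameter of S = 2.30 ± 0.04 and a fidelity of 0.87, and projected a reach of about 120 km. To our knowledge, this remains the longest such link in standard fiber. Later experiments added a fully loaded C-band over 24.4 km [4], used a one-way clock over 50 km [5], or combined quantum time transfer with a classical carrier in 122 km of hollow-core fiber [6]. Recent distance bounds optimize the filter and detection window against stationary noise [7].

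The noise can also be avoided in time. Forward Raman noise travels with the classical signal, so photons can be placed in its gaps [8, 9]. This interleaving fails for counter-propagating light, whose backscatter is spread over a full round trip [9]. One remedy is to wait for the fiber to empty, as plug-and-play systems do to avoid Rayleigh backscatter [10]. Closest to our work, Verdier et al. studied the decay of Raman backscatter and showed that counter-propagating signals can be time-multiplexed by waiting for it to subside [11]. We call this strategy burst-and-wait. Despite this progress, we know of no bound on the distance that an arbitrary classical waveform allows.

In this work, we derive that bound and a waveform that nearly attains it. The waveform consists of a burst, a dark gap, and a weak pedestal that stays on while photons are collected. It can outperform both continuous transmission and burst-and-wait, and its gain adds to those from better filters, wavelengths or receivers. We then show how in-line re-timing passes the bound. Finally, we give a schedule that doubles the distance of [3] with no in-line equipment.

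## 2. LINK CONFIGURATION

We use the geometry of [3]. An entangled photon source at Charlie is connected to Alice and to Bob by fibers of length $L$, so the node separation is $2L$. Each arm carries a downstream classical signal from Charlie and an upstream signal toward him. We describe Alice's arm. Bob uses the same schedule, referred to the emission time at Charlie, so both nodes keep the same pairs.

Let $\alpha_q$ and $\alpha_c$ be the attenuation coefficients of the quantum and classical signals, and let $v$ be the group velocity. We define

$$\kappa=\alpha_c+\alpha_q,\qquad \Delta=\alpha_c-\alpha_q,\qquad w=2/v,\qquad \gamma=\kappa/w,\qquad W=wL .$$

Here $W$ is the round-trip time, and $\gamma W=\kappa L$. Numerical examples use typical values: 0.20 dB/km for the C-band photons, 0.35 dB/km for the O-band timing signal, and $w=9.8$ µs/km. These give $\kappa=0.12664$ km⁻¹ and $1/\gamma=77.4$ µs. We neglect the walk-off between the bands, which lengthens the downstream noise by less than 1 µs.

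We adopt the standard Raman model [2, 12], in which a uniform fiber generates noise in proportion to the local classical power. Let $n(t)$ be the number of noise photons per mode reaching Alice at time $t$, divided by the transmittance $\eta=e^{-\alpha_qL}$. For a fixed source, $n$ measures the noise-to-signal ratio.

Alice launches the power $p(t)e^{\alpha_cL}$, so this light reaches Charlie with power $p(t)$. Light scattered at a distance $x$ from Alice returns after a delay $wx$, attenuated by $e^{-\kappa x}$. With Raman coefficient $\beta_u$, the upstream contribution to $n$ is

$$n_u(t)=\beta_ue^{\kappa L}\int_0^L e^{-\kappa x}p(t-wx)\,dx=\frac{\beta_ue^{\kappa L}}{\kappa}\int_0^W\gamma e^{-\gamma\sigma}p(t-\sigma)\,d\sigma. \tag{1}$$

If the downstream signal reaches Alice with power $q(t)$, its forward scattering contributes

$$n_d(t)=\beta_d\,q(t)\,\frac{e^{\alpha_cL}-e^{\alpha_qL}}{\Delta}. \tag{2}$$

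To keep the clocks synchronized, each classical receiver must collect a minimum energy in every update interval $T$. We therefore require

$$\int_{t-T}^{t}p\ge PT,\qquad \int_{t-T}^{t}q\ge QT\qquad\text{for all }t, \tag{3}$$

where $P$ and $Q$ are the received powers of the continuous link being replaced. The non-negative, locally integrable waveforms $p$ and $q$ are otherwise arbitrary and need not be periodic.

A time $t$ is *usable* if $n_u(t)+n_d(t)\le n_0$, where the tolerance $n_0$ is set by the quality required of every retained pair. The duty cycle $D$ is the long-run fraction of usable time, and $B=(1-D)T$ is the time discarded per update. The *reach* $L^*$ is the supremum of the arm lengths at which some waveforms satisfying Eq. (3) give a duty cycle of at least $D$.

The terminal equipment and the Raman coefficient enter through one number,

$$N=\frac{\kappa n_0}{\beta_uP}=e^{\kappa L_0}-1. \tag{4}$$

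By Eq. (1), $L_0$ is the arm length at which a continuous upstream signal alone exhausts the tolerance.

## 3. RESULTS AND DISCUSSIONS

Our main result is that, for every $T>0$ and $0<D<1$,

$$\boxed{\;\max\{NG,\;e^{\gamma B}\}\;\le\; e^{\kappa L^*}\;\le\; NG+e^{\gamma B},\qquad G=D+\frac{e^{\gamma B}-1}{\gamma T}.\;} \tag{5}$$

The resulting bounds on $L^*$ never differ by more than $\kappa^{-1}\ln2=5.5$ km. Moreover, $G\ge1$ gives $e^{\gamma B}\le 1+\gamma TG\le(1+\gamma T)G$, so they differ by at most $\kappa^{-1}\ln[1+(1+\gamma T)/N]$. This is 0.2 km for $L_0=50$ km and $T=1$ ms. Optimal shaping therefore adds close to $\kappa^{-1}\ln G$ to each arm. Table 1 compares Eq. (5) with the earlier strategies, all evaluated in the model of Section 2.

**Table 1: Raman-limited node separation $2L$ in km, for $L_0=50$ km ($N=561.3$). Continuous transmission reaches at most 100 km. Only the last column uses in-line equipment.**

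| $T$ (ms) | $D$ | Emptying the fiber | Burst-and-wait | Eq. (5), achieved | Eq. (5), upper bound | One re-timing station per arm |
|---|---|---|---|---|---|---|
| 1 | 0.8 | 40.8 | 100.4 | 108.8 | 109.0 | 150 |
| 1 | 0.5 | 102.0 | 161.6 | 161.7 | 162.1 | 264 |
| 1 | 0.2 | 163.3 | 222.8 | 222.8 | 223.2 | 386 |
| 2 | 0.5 | 204.1 | 252.7 | 252.7 | 253.4 | 457 |

To prove the lower bound, we fix a burst length $0<\delta<B$ and repeat the following frame with period $T$. The downstream energy $QT$ reaches Alice during $[0,\delta)$, so $n_d=0$ on $[B,T)$. The upstream waveform is

$$p(t)=\begin{cases}p_1=p_0\,\dfrac{e^{\gamma B}-1}{e^{\gamma\delta}-1}, & 0\le t<\delta\quad\text{(burst)},\\[2mm] 0, & \delta\le t<B\quad\text{(gap)},\\ p_0, & B\le t<T\quad\text{(pedestal)}.\end{cases} \tag{6}$$

Its mean power is $p_0G_\delta$, where

$$G_\delta=D+\frac{\delta}{T}\,\frac{e^{\gamma B}-1}{e^{\gamma\delta}-1}.$$

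The choice $p_0=P/G_\delta$ therefore satisfies Eq. (3).

Extending the integral in Eq. (1) to infinity gives $n_u\le(\beta_u/\kappa)e^{\kappa L}m(t)$, where $m$ is the unique periodic solution of $m'=\gamma(p-m)$. Starting from $m(0)=p_0$, we find

$$m(B)=e^{-\gamma B}\left[p_0+p_1(e^{\gamma\delta}-1)\right]=p_0 .$$

The pedestal then holds $m$ at $p_0$ until $t=T$, so this is the periodic solution. All of $[B,T)$ is thus usable when $e^{\kappa L}\le NG_\delta$, and $G_\delta\to G$ as $\delta\to0$.

Alternatively, if $W<B$, a burst with $\delta\le B-W$ and no pedestal gives $n_u=0$ on $[B,T)$. This empties the fiber and reaches $L=B/w$. Together, the two waveforms establish the lower bound.

The upper bound rests on two facts. Equation (3) sets a floor on the average noise, and the backscatter from light still in the fiber cannot decay faster than $e^{-\gamma t}$. If $W\le B$, then $e^{\kappa L}\le e^{\gamma B}$ and there is nothing to prove, so we assume $W>B$.

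The set $U=\{t:n_u(t)\le n_0\}$ contains every usable time, and it is closed because $n_u$ is continuous. Suppose that some closed interval of length $T$ meets $U$ in a non-empty set of measure at least $DT$. Let $a$ be the last point of $U$ in that interval. Sliding the interval back to $I=[a-T,a]$ loses no point of $U$, so $I\setminus U$ has measure $B'\le B$.

For $t\in I$, let $b(t)$ be the measure of $[t,a]\setminus U$. Let $g(t)\ge0$ be the waiting time from $t$ to the next point of $U$. Then $g(t)\le b(t)\le B$, and $g=0$ on $U$. We consider the noise from light launched at most $W-B$ earlier,

$$\tilde n(t)=\frac{\beta_ue^{\kappa L}}{\kappa}\int_0^{W-B}\gamma e^{-\gamma\sigma}p(t-\sigma)\,d\sigma .$$

At time $t+g(t)$, this light is at most $W$ old and still contributes to Eq. (1). Hence

$$n_0\ge n_u\big(t+g(t)\big)\ge e^{-\gamma g(t)}\,\tilde n(t).$$

It follows that $\tilde n\le n_0$ on $I\cap U$ and $\tilde n\le n_0e^{\gamma b(t)}$ on $I\setminus U$. Almost everywhere, $b'=-1$ outside $U$ and $b'=0$ inside it. Integration therefore gives

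$$\int_I\tilde n\,dt\le n_0\left[T-B'+\frac{e^{\gamma B'}-1}{\gamma}\right]\le n_0TG, \tag{7}$$

where the last step holds because the bracket increases with $B'$.

On the other hand, we can exchange the order of integration and apply Eq. (3) at each $\sigma$:

$$\int_I\tilde n\,dt\ge\frac{\beta_uPT}{\kappa}\,e^{\kappa L}\left(1-e^{-\gamma(W-B)}\right)=\frac{\beta_uPT}{\kappa}\left(e^{\kappa L}-e^{\gamma B}\right). \tag{8}$$

Equations (4), (7) and (8) give $e^{\kappa L}\le NG+e^{\gamma B}$. A long-run duty cycle of at least $D$ supplies such an interval for every fraction below $D$, and the bound is continuous in $D$. This completes the proof of Eq. (5).

The same proof gives a limit that no source, filter or detector can overcome. It remains valid at $D=0$, where it needs only one usable instant. Taking $n_0=1$, we find that $n(t)>1$ at all times whenever

$$e^{\kappa L}>\frac{\kappa}{\beta_uP}\,\frac{e^{\gamma T}-1}{\gamma T}+e^{\gamma T}. \tag{9}$$

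For phase-insensitive Gaussian noise, the arm is then entanglement breaking [13]. Indeed, heterodyning each mode and preparing a coherent state at $\sqrt\eta$ times the outcome reproduces the transmittance $\eta$ with $\eta$ noise photons. Random displacements supply the remaining $\eta(n-1)$.

To compare with burst-and-wait, consider any periodic upstream waveform that is dark on the usable interval $[B,T)$. At $t=B$, all the energy of the current frame is at most $B$ old. For $W>B$, Eq. (1) then requires

$$e^{\kappa L}\le N\,\frac{e^{\gamma B}}{\gamma T}=N\left(G-D+\frac{1}{\gamma T}\right).$$

The waveform of Eq. (6) exceeds this limit whenever $DT>1/\gamma$. In Table 1, its advantage is 8 km at $D=0.8$, where burst-and-wait barely improves on continuous transmission. At low duty cycles the advantage is negligible, and Eq. (5) proves that burst-and-wait is essentially optimal there.

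At fixed $N$, $T$ and $D$, going further in the same fiber requires in-line equipment. Amplification alone leaves a finite limit. Ideal distributed gain that cancels the classical loss corresponds to $\alpha_c=0$, for which the upper bound still applies. For the second row of Table 1, this gives $N=204.1$, $G=2.518$ and at most 272 km.

Re-timing removes this limit. Let the photons bypass $M$ stations through add-drop multiplexers, as they bypass amplifiers in [14], while a boundary clock at each station terminates the classical signals. The span next to Charlie uses Eq. (6). Each later span has length $(B-\delta)/w$ and uses bursts only.

Every transmitter fires as the photons emitted at the start of a frame pass it. All spans then disturb the same discarded photons, and Eqs. (1) and (2) show that the later spans add no noise to the retained ones. Bypass loss attenuates the signal and the existing noise equally. As $\delta\to0$, the arm length approaches

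$$L=\kappa^{-1}\ln(NG)+MB/w \tag{10}$$

with $T$ and $D$ unchanged. For the same row, two stations per arm give 366 km. In practice, dark counts and multiple scattering will eventually end this linear growth.

We now turn to a practical schedule for the apparatus of [3], with no stations. Rayleigh scattering must be included, because it delays noise into the usable interval. We treat it incoherently and to all orders, keep first order in the Raman coefficient $\beta$, and take $\beta$ to be equal for forward and backward scattering. Let $r$ bound the Rayleigh power recaptured per unit length in both bands. We use $r=2.5\times10^{-4}$ km⁻¹, which corresponds to a backscatter level of −76 dB for a 1 ns pulse.

Consider a path to Alice that reverses direction $k\ge1$ times, at path lengths $s_1<\dots<s_k$, and travels a total distance $x$ toward Charlie. For upstream light, $k$ is odd and the path length is $\ell=2x$. For downstream light, $k$ is even and $\ell=L+2x$. In both cases the delay is $wx$, and $ds_k=dx$ when the other reversals are fixed. Raman conversion at path length $s$ gives the attenuation $e^{-\alpha_q\ell}e^{-\Delta s}$, with $\Delta>0$. Ignoring the fiber ends only adds paths, so we obtain upper bounds in two cases.

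If the conversion preserves direction, the integral over $s$ is at most $1/\Delta$. The first $k-1$ reversals range over a volume of at most $\ell^{k-1}/(k-1)!$. If the conversion is itself one of $k\ge2$ reversals, then $s\ge s_1$. The integral over $s_1$ is at most $1/\Delta$, and the remaining volume is at most $\ell^{k-2}/(k-2)!$. The respective weights per unit $x$ are at most

$$\frac{\beta}{\Delta}\,\frac{r^k\ell^{k-1}}{(k-1)!}\,e^{-\alpha_q\ell}\qquad\text{and}\qquad\frac{\beta}{\Delta}\,\frac{k\,r^{k-1}\ell^{k-2}}{(k-2)!}\,e^{-\alpha_q\ell}.$$

These cases cover every path omitted from Eqs. (1) and (2). Their sum is $(\beta r/\Delta)e^{-\alpha_q\ell}\sum_{j\ge0}c_j(r\ell)^j/j!$. Upstream, $c_j=1$ for even $j$ and $c_j=j+2$ for odd $j$, so $c_j\le3^j$. Downstream, the parities are exchanged and $c_j\le2\cdot3^j$. With $\alpha'=\alpha_q-3r$, the additional responses therefore satisfy

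$$h_u(x)\le\frac{\beta_ur}{\Delta}e^{-2\alpha'x},\qquad h_d(x)\le\frac{2\beta_dr}{\Delta}e^{-\alpha'(L+2x)}. \tag{11}$$

We place the full energies $PT$ and $QT$ in $[0,\delta)$. The pedestal is omitted, since it would carry only about 1% of the energy or less at the settings below. During $[B,T)$, successive bursts are at least $B-\delta$, $B-\delta+T$, and so on, old. Summing the geometric series gives, for any $\lambda>0$,

$$\int_0^\infty e^{-\lambda x}p(t-wx)\,dx\le P\,\Phi(\lambda),\qquad \Phi(\lambda)=\frac{T}{w}\,\frac{e^{-\lambda(B-\delta)/w}}{1-e^{-\lambda T/w}},$$

and likewise for $q$.

We divide each noise contribution by its value from Eq. (1) or (2) in the continuous experiment, which had arms of $L_r=50$ km. At equal mean received powers, the ratios are at most

$$f_u=\frac{\kappa e^{\kappa L}}{e^{\kappa L_r}-1}\left[\Phi(\kappa)+\frac r\Delta\Phi(2\alpha')\right],\qquad f_d=\frac{2r\,e^{(\alpha_c+3r)L}\,\Phi(2\alpha')}{e^{\alpha_cL_r}-e^{\alpha_qL_r}}. \tag{12}$$

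The Raman coefficients and optical powers have cancelled, and we need not know how the measured noise was divided between the two directions. We allow each transmitter an off-state launch power of 1% of its mean received power. By Eqs. (1), (2) and (11), this adds less than 0.01 to either ratio for $L\le125$ km. The Raman noise-to-signal ratio is thus at most $f=\max(f_u,f_d)+0.01$ times its value in the 100 km experiment.

To relate this ratio to the state, we use the standard coincidence model [4, 15]. For unpolarized noise, the coincidence rate at analyzer settings $i,j$ is

$$C_{ij}=\eta_A\eta_B\left[R\pi_{ij}+\tau\left(\frac R2+\frac{\nu_A}{\eta_A}\right)\left(\frac R2+\frac{\nu_B}{\eta_B}\right)\right]. \tag{13}$$

Here $R$ is the pair rate, $\pi_{ij}$ is the joint transmission probability of the source state, and $\tau$ is the coincidence window. The total efficiencies are $\eta_{A,B}$ and the noise count rates are $\nu_{A,B}$. The second term is white noise and depends on the link only through $\nu/\eta$. If these ratios do not increase, neither the CHSH parameter nor the fidelity decreases.

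Let $\nu_r$ be the Raman count rate behind the analyzer at 100 km, and let $d$ be the dark count rate. The ratios do not increase provided that

$$f\nu_r+d\,e^{\alpha_q(L-L_r)}\le\nu_r+d. \tag{14}$$

Reference [3] reports 32600 noise counts/s before the analyzer, which we take as the rate per receiver, and $d<500$ counts/s. A factor of two for the polarizer and an assumed analyzer loss of 3 dB give $\nu_r\approx8000$ counts/s. A smaller analyzer loss would relax Eq. (14). Table 2 lists the resulting schedules.

**Table 2: Calculated schedules that preserve the state quality measured at 100 km in [3] (S = 2.30, fidelity 0.87). Launch powers assume $P=Q=-41$ dBm, the quoted receiver sensitivity. If the experiment ran above this level, the noise ratios are smaller than listed.**

| Node separation | 150 km | 200 km | 250 km |
|---|---|---|---|
| Update interval $T$ | 1 ms | 1 ms | 2 ms |
| Duty cycle $D$ | 0.5 | 0.2 | 0.4 |
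| Burst length $\delta$ | 20 µs | 30 µs | 100 µs |
| $\Phi(\kappa)$ (km) | 0.2065 | 4.87×10⁻³ | 1.37×10⁻⁴ |
| $\Phi(2\alpha')$ (km) | 1.207 | 8.26×10⁻² | 7.82×10⁻³ |
| $f_u$ | 0.648 | 0.390 | 0.327 |
| $f_d$ | 0.006 | 0.003 | 0.002 |
| Dark counts allowed by Eq. (14) (counts/s) | 1250 | 530 | 170 |
| Burst launch power (dBm) | 2.2 | 9.2 | 15.8 |
| Peak coincidence rate, scaled from 170 counts/s (counts/s) | 8.5 | 0.34 | 0.068 |

The detectors of [3] satisfy Eq. (14) at 200 km. Their coincidence peak is about 1 ns wide at 100 km, and dispersion broadens it at most in proportion to length. It would therefore just fit their 2 ns window. The 250 km schedule needs quieter detectors and partial dispersion compensation.

For comparison, continuous transmission at 200 km raises the noise-to-signal ratio by a factor between 66 (all downstream) and 563 (all upstream). The 1.5 million counts/s quoted in [3] corresponds to 460, within this range. At 50 km, the model gives 0.040 to 0.094, and the measured 8500 counts/s corresponds to 0.082.

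The gaps cost little timing accuracy. Suppose that the magnitudes of the local delay drifts sum to at most $\rho$, and that Alice's fractional frequency error is at most $y$. Both transits of an exchange occur within $W+\delta$, so their delays differ by at most $\rho(W+\delta)$ after static calibration. Half of this difference enters the two-way offset estimate. Charlie returns his time stamp in the next burst, so the estimate in use is at most $W+2T+2\delta$ old. With a time-stamping error $\epsilon$, the clock error is at most

$$\epsilon+\tfrac12\rho(W+\delta)+y(W+2T+2\delta).$$

For $\rho=100$ ps/s and $y=10^{-10}$, the last two terms total less than 0.4 ps at 200 km. The shot-noise part of $\epsilon$ is unchanged, because each frame delivers the same energy as the continuous link.

These schedules need burst-mode transceivers and clock holdover, so they will not run on unmodified WR switches. At a fixed line rate, the data throughput falls by $\delta/T$, to 30 Mb/s at 200 km. The predictions also assume that polarization drift is compensated and that the detectors recover during the gap. Polarization mode dispersion, discrete reflections and stimulated scattering are taken to be negligible.

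## 4. Conclusion

We have determined, over all classical waveforms, how far Raman noise allows entanglement to be distributed in a fiber shared with two-way time transfer. For millisecond updates, the upper and lower bounds agree to better than a kilometer. A burst, gap and pedestal attains the lower bound, and in-line re-timing extends the reach beyond the upper one.

Applied to the published 100 km experiment, the analysis predicts that S = 2.30 and a fidelity of 0.87 can be maintained over 200 km with the same source, detectors and mean received timing power. This compares with the 120 km projected for continuous operation, and it comes at a lower pair rate. An experimental demonstration remains to be done.

**Disclaimer:** No experiment or simulation was performed for this work. The calibration data are from [3], and the tables evaluate the closed-form expressions above.
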